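\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA*}{Theorem A}
\newtheorem*{thmB*}{Theorem B}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\la}{\lambda}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Sch}{{\mathbb S}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\HW}{\mathcal{H}}

\begin{document}

\title[Hook monotonicity]{The hook monotonicity of\\ Kronecker and plethysm coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
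\maketitle

\section*{Introduction}

Let $g(\la,\mu,\nu)$ be the multiplicity of the Schur function $s_\nu$ in the Kronecker product of $s_\la$ and $s_\mu$, and let $p(\nu,\mu,\alpha)$ be the multiplicity of $s_\alpha$ in the plethysm $s_\nu\circ s_\mu$. Brion showed that both families of coefficients weakly increase when the rows of the indexing partitions are suitably lengthened \cite{Brion}. This paper is concerned with the next question: {\em ``what happens when a row and a column are lengthened together?''}

Given a non-empty partition $\la$, let $\la\oplus(a|b)$ be the partition obtained by adding $a$ nodes to the first row and $b$ nodes to the first column. In their work on hook stability, Briand, Rattan and Rosas conjectured that a Kronecker coefficient cannot decrease when $(1|1)$ is added to each of its three partitions \cite{BRR}. We prove their conjecture, and so determine all the ways of extending the first rows and columns under which the Kronecker coefficients are monotone.

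\begin{thmA*}
Let $\la,\mu,\nu$ be arbitrary partitions of $n\geq 1$. Then
$$
g(\la,\mu,\nu)\leq g\big(\la\oplus(1|1),\,\mu\oplus(1|1),\,\nu\oplus(1|1)\big).
$$
More generally, fix integers $0\leq a,b,c\leq m$. The inequality
$$
g(\la,\mu,\nu)\leq g\big(\la\oplus(m-a|a),\,\mu\oplus(m-b|b),\,\nu\oplus(m-c|c)\big)
$$
holds for all $n\geq1$ and all $\la,\mu,\nu\vdash n$ if and only if
$$
a\leq b+c,\qquad b\leq a+c,\qquad c\leq a+b,\qquad a+b+c\leq 2m .
$$
\end{thmA*}

When $a+b+c$ is even, the inequality was already known: it follows from Brion's theorem by conjugating pairs of partitions. Every such step preserves the parity of $a+b+c$, and so none of the odd cases can be reached in this way.

For the plethysm product, Bessenrodt, Bowman and Paget conjectured an inequality of the same kind with inner partition $(2)$ \cite[Conjecture 1.2]{BBP}. We prove this conjecture too, and extend it to every inner partition. Write $\la_{>d}$ for $\la$ with its first $d$ rows deleted, write $\sqcup$ for the union of multisets of parts, and set
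$$
\alpha\oplus_d\mu=(\alpha_1+\mu_1,\dots,\alpha_d+\mu_d)\sqcup\alpha_{>d}\sqcup\mu_{>d}.
$$

\begin{thmB*}
Let $\mu,\nu,\alpha$ be non-empty partitions and let $d\geq 0$. Then
$$
p(\nu,\mu,\alpha)\leq
\begin{cases}
p(\nu+(1),\,\mu,\,\alpha\oplus_d\mu) &\text{if $|\mu_{>d}|$ is even,}\\
p(\nu\sqcup(1),\,\mu,\,\alpha\oplus_d\mu) &\text{if $|\mu_{>d}|$ is odd.}
\end{cases}
$$
In particular, $p(\nu,(2),\alpha)\leq p(\nu\sqcup(1),(2),\alpha\oplus(1|1))$.
\end{thmB*}

The extreme cases $\mu_{>d}=\varnothing$ and $d=0$ are Brion's inequality and its conjugate. Law and Okitani proved that the sequences arising from the conjecture of \cite{BBP} are eventually constant \cite{LO}, and Paget and Wildon used signed tableaux to obtain much more general stability theorems involving both rows and columns \cite{PW}; see also \cite{Sarkar} for recent work on stability. Such theorems, like the hook stability of \cite{BRR}, describe a sequence from some point onwards, whereas Theorems A and B apply from its first term. We know of no earlier proof of either conjecture.

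Bowman and Paget proved that plethysm products factorise uniquely \cite{BP}. They control a product through its maximal terms in two orderings, one favouring long rows and the other long columns. These are the extreme cases of a single ordering, which reads $d$ rows and then the remaining columns. This is the ordering of highest weights for a general linear Lie superalgebra \cite{BR,Sergeev}. Theorem B then follows by multiplying by a highest weight vector, as in the classical proofs of the semigroup property \cite{Brion,CHM,Manivel}. For Theorem A there is no vector to multiply by. We construct an odd derivation instead, and show that its square is injective by examining maximal terms.

Finding combinatorial rules for these coefficients is the subject of Problems 9 and 10 on Stanley's list \cite{Stanley}. Monotonicity often serves in place of such a rule, since it carries information from small partitions to large ones. It is used in this way in the classifications of multiplicity-free products \cite{BB,BBP} and in geometric complexity theory \cite{IP}.

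\section{Partitions, superspaces\\ and maximal terms}

For a partition $\la$ we write $|\la|$ for its size and $\la^T$ for its conjugate. The sum $\la+\mu$ is taken part by part, so that $(\la\sqcup\mu)^T=\la^T+\mu^T$. For non-empty $\la$ we have
$$
\la\oplus(a|b)=(\la+(a))\sqcup(1^b),\qquad (\la\oplus(a|b))^T=\la^T\oplus(b|a),
$$
and $\la\oplus(1|1)=\la\oplus_1(1^2)$. For $d\geq 0$, the {\sf $d$-weight} of $\la$ is the sequence
$$
\wt_d(\la)=\big(\la_1,\dots,\la_d\mid(\la_{>d})^T\big).
$$
It determines $\la$, and it satisfies
\begin{equation}\label{additive}
\wt_d(\alpha\oplus_d\mu)=\wt_d(\alpha)+\wt_d(\mu).
\end{equation}
Comparing $d$-weights lexicographically gives a total ordering $\succ_d$ on the partitions of $n$. For $d\geq n$ and for $d=0$ we recover the lexicographic and transpose-lexicographic orderings used in \cite{BP}.

We work over $\CC$, and let $S^\la$ denote the simple module of the symmetric group $\mathfrak S_n$ labelled by $\la\vdash n$. Thus $g(\la,\mu,\nu)$ is the dimension of the space of invariants in $S^\la\otimes S^\mu\otimes S^\nu$, and is symmetric in its three arguments. We shall need the standard identities
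\begin{equation}\label{conjugate}
g(\la,\mu,\nu)=g(\la,\mu^T,\nu^T),\qquad p(\nu,(2),\alpha)=p(\nu,(1^2),\alpha^T),
\end{equation}
for which see \cite[Chapter I, \S\S7--8]{Mac}.

A {\sf superspace} is a finite-dimensional vector space $W=W_{\rm even}\oplus W_{\rm odd}$. We use the usual sign rule throughout: interchanging two odd symbols introduces a factor of $-1$. The algebra $\Sym(W)$ is therefore the tensor product of the polynomial algebra on $W_{\rm even}$ and the exterior algebra on $W_{\rm odd}$. In particular, multiplication by a non-zero vector of $W_{\rm even}$ is injective. An {\sf odd derivation} $A$ reverses parity and satisfies $A(fh)=A(f)h\pm fA(h)$, with the minus sign when $f$ is odd. A derivation of $\Sym(W)$ may be prescribed freely on a homogeneous basis of $W$, and is determined by these values. If $A$ and $B$ are odd derivations, then $[A,B]=AB+BA$ and $A^2$ are even derivations.

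The group $\mathfrak S_n$ permutes the factors of $W^{\otimes n}$ according to the sign rule, and we set $\Sch_\la(W)={\rm Hom}_{\mathfrak S_n}(S^\la,W^{\otimes n})$. Exactly as for ordinary vector spaces, the decomposition $W^{\otimes n}=\bigoplus_\la S^\la\otimes\Sch_\la(W)$ gives natural isomorphisms
\begin{align}
\Sym(U\otimes W)&\cong\bigoplus_\nu \Sch_\nu(U)\otimes\Sch_\nu(W),\label{cauchy}\\
\Sym(U\otimes V\otimes W)&\cong\bigoplus_{\la,\mu,\nu}\big(\Sch_\la(U)\otimes\Sch_\mu(V)\otimes\Sch_\nu(W)\big)^{\oplus g(\la,\mu,\nu)},\label{kron}\\
\Sch_\nu(\Sch_\mu(V))&\cong\bigoplus_\alpha\Sch_\alpha(V)^{\oplus p(\nu,\mu,\alpha)}.\label{pleth}
\end{align}
The first two follow by taking $\mathfrak S_n$-invariants, and the third by Frobenius reciprocity for the wreath product.

Let $V=\CC^{d|N}$ be the superspace with an ordered basis of $d$ even vectors followed by $N$ odd vectors. Let $\nn(V)$ be the subalgebra of strictly upper triangular matrices in the Lie superalgebra $\gl(V)$. Weights are taken with respect to the diagonal matrices, and a {\sf highest weight vector} is a weight vector killed by $\nn(V)$. We rely on the following theorem of Berele--Regev and Sergeev.

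\begin{thm}[{\cite{BR,Sergeev}, see also \cite[Chapter 3]{CW}}]\label{BRS}
Let $V=\CC^{d|N}$. If $\la_{d+1}>N$ then $\Sch_\la(V)=0$. Otherwise $\Sch_\la(V)$ is a simple $\gl(V)$-module, and the vectors killed by $\nn(V)$ form a line of weight $\wt_d(\la)$.
\end{thm}

This line has the parity of $|\la_{>d}|$, since that is the number of odd tensor factors.

\begin{eg}
Take $N$ large, and let $w$ span the highest weight line of $\Sch_\mu(V)$. The lexicographically greatest weight space of $\Sch_\mu(V)^{\otimes n}$ is spanned by $w^{\otimes n}$. The group $\mathfrak S_n$ acts on this vector trivially if $w$ is even, and by the sign character if $w$ is odd. Hence the $n$-fold sum $\mu\oplus_d\dots\oplus_d\mu$ labels the $\succ_d$-maximal term of $s_{(n)}\circ s_\mu$ in the first case, and of $s_{(1^n)}\circ s_\mu$ in the second. For instance, the $\succ_1$-maximal term of
$$
s_{(1^2)}\circ s_{(2,1)}=s_{(4,1^2)}+s_{(3^2)}+s_{(3,2,1)}+s_{(2^2,1^2)}
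$$
is labelled by $(2,1)\oplus_1(2,1)=(4,1^2)$.
\end{eg}

\section{Monotonicity of plethysm coefficients}

We begin with Theorem B, whose proof is short. The vector $w$ above may be odd, and the only point is to compensate for this by making the outer space odd as well.

\begin{thm}\label{plethmono}
Let $\mu\vdash m$, $\nu\vdash n$ and $\alpha\vdash mn$ be non-empty, and let $d\geq0$. Set $\nu^\ast=\nu+(1)$ if $|\mu_{>d}|$ is even and $\nu^\ast=\nu\sqcup(1)$ if $|\mu_{>d}|$ is odd. Then
$$
p(\nu,\mu,\alpha)\leq p(\nu^\ast,\mu,\alpha\oplus_d\mu).
$$
\end{thm}

\begin{proof}
Choose $N\geq m(n+1)$, let $V=\CC^{d|N}$, and let $w$ span the highest weight line of $\Sch_\mu(V)$. Let $U=\CC^{N|0}$ if $w$ is even and $U=\CC^{0|N}$ if $w$ is odd, and let $u$ be the first basis vector of $U$. By Theorem~\ref{BRS}, the highest weight of $\Sch_\nu(U)$ is $\nu$ in the first case and $\nu^T$ in the second. In both cases, adding the weight of $u$ gives the highest weight of $\Sch_{\nu^\ast}(U)$.

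Both $\gl(U)$ and $\gl(V)$ act on $\Sym(U\otimes\Sch_\mu(V))$ by derivations. Let $\HW(\nu,\alpha)$ be the space of vectors in this algebra which are killed by $\nn(U)$ and $\nn(V)$ and whose weight is the highest weight of $\Sch_\nu(U)\otimes\Sch_\alpha(V)$. By \eqref{cauchy}, \eqref{pleth} and Theorem~\ref{BRS}, its dimension is $p(\nu,\mu,\alpha)$.

The vector $u\otimes w$ is killed by $\nn(U)$ and $\nn(V)$. By \eqref{additive}, multiplication by it therefore defines a map
$$
\HW(\nu,\alpha)\longrightarrow\HW(\nu^\ast,\alpha\oplus_d\mu).
$$
Since $u$ and $w$ have the same parity, $u\otimes w$ is a non-zero even vector of $U\otimes\Sch_\mu(V)$. Hence the map is injective.
\end{proof}

Conjugating gives the conjecture of Bessenrodt, Bowman and Paget, which is the remaining assertion of Theorem B.

\begin{cor}
Let $\nu\vdash n$ and $\alpha\vdash 2n$ with $n\geq1$. Then
$$
p(\nu,(2),\alpha)\leq p(\nu\sqcup(1),(2),\alpha\oplus(1|1)).
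$$
\end{cor}

\begin{proof}
Theorem~\ref{plethmono} with $\mu=(1^2)$ and $d=1$ gives
$$
p(\nu,(1^2),\alpha^T)\leq p(\nu\sqcup(1),(1^2),\alpha^T\oplus(1|1)).
$$
Now apply \eqref{conjugate} to both sides.
\end{proof}

\section{Monotonicity of Kronecker coefficients}

Fix $n\geq 1$ and $N>n$. Let $V=\CC^{1|N}$, with even basis vector $e_0$ and odd basis vectors $e_1,\dots,e_N$, and set
$$
R=\Sym(V\otimes V\otimes V).
$$
We refer to the tensors $e_a\otimes e_b\otimes e_c$ as the {\sf variables}, and to $a,b,c$ as their {\sf indices}. Three copies of $\gl(V)$ act on $R$ by derivations. Let $\HW$ be the subalgebra killed by all three copies of $\nn(V)$, and let $\HW(\la,\mu,\nu)$ be its subspace of weight $(\wt_1(\la),\wt_1(\mu),\wt_1(\nu))$. By \eqref{kron} and Theorem~\ref{BRS},
\begin{equation}\label{dimension}
\dim\HW(\la,\mu,\nu)=g(\la,\mu,\nu)
\end{equation}
whenever $\la_2,\mu_2,\nu_2\leq N$. Adding $(1|1)$ to all three partitions increases the weight by $\omega$, where $\omega$ equals $(1\mid 1,0,\dots,0)$ in each of the three copies. One might hope to repeat the argument of the previous section, but this is not possible.

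\begin{eg}
The subspace of $\HW$ of weight $\omega$ is zero, because
$$
g((1^2),(1^2),(1^2))=0 .
$$
Reordering the basis of $V$ does not help. Every element of $R$ of weight $\omega$ involves exactly three odd basis vectors of $V$, and so it is odd and squares to zero.
\end{eg}

The square of an odd derivation need not vanish. We shall construct two odd derivations $Q$ and $D$ of weight $\omega$ which preserve $\HW$, and then use maximal terms to show that $(Q+\varepsilon D)^2$ is injective on $\HW(\la,\mu,\nu)$ for almost all $\varepsilon\in\CC$. Pairing even and odd vectors by an odd operator with injective square is a familiar device in supersymmetry \cite{Witten}, and we borrow the generating function notation below from the same subject.

For $l=1,2,3$, let $E_l$ and $F_l$ be the odd derivations given by the matrix units $e_1\mapsto e_0$ and $e_0\mapsto e_1$ in the $l$th copy of $\gl(V)$. They square to zero and anticommute with $E_k$ and $F_k$ for $k\neq l$. The derivation $H_l=[E_l,F_l]$ fixes each variable whose $l$th index is $0$ or $1$ and kills the others. It commutes with every $E_k$ and $F_k$.

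To keep track of signs, we adjoin odd symbols $\theta_1,\theta_2,\theta_3,\eta_1,\eta_2,\eta_3$ to $R$, and let all derivations of $R$ kill them. Set $e(t)=e_1+te_0$ if $t$ is one of these symbols and $e(t)=e_t$ if $t\in\{1,\dots,N\}$, and define the odd elements
$$
\Phi(t_1,t_2,t_3)=e(t_1)\otimes e(t_2)\otimes e(t_3).
$$
If $t_l\in\{\theta_l,\eta_l,2,\dots,N\}$ for each $l$, then
\begin{equation}\label{translate}
E_l\,\Phi(t_1,t_2,t_3)=\Big(\frac{\partial}{\partial\theta_l}+\frac{\partial}{\partial\eta_l}\Big)\Phi(t_1,t_2,t_3),
\end{equation}
where the partial derivatives are odd derivations acting from the left.

We call a variable {\sf principal} if all its indices are $0$ or $1$, and {\sf secondary} otherwise. We name the eight principal variables, up to sign, by writing
\begin{align*}
\Phi(\theta_1,\theta_2,\theta_3)={}&y_0+\theta_1x_1+\theta_2x_2+\theta_3x_3\\
&+\theta_2\theta_3y_1+\theta_3\theta_1y_2+\theta_1\theta_2y_3+\theta_1\theta_2\theta_3x_0 .
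\end{align*}
The $x_i$ are even, the $y_i$ are odd, and $x_0=e_0\otimes e_0\otimes e_0$. From \eqref{translate} we read off the action of $E_1$, and hence that of $F_1$:
\begin{equation}\label{table}
\begin{array}{lllll}
E_1:\quad& y_0\mapsto x_1,\quad& y_1\mapsto x_0,\quad& x_2\mapsto -y_3,\quad& x_3\mapsto y_2,\\[2pt]
F_1:& x_1\mapsto y_0,& x_0\mapsto y_1,& y_3\mapsto -x_2,& y_2\mapsto x_3.
\end{array}
\end{equation}
Each of them kills the other four principal variables. Rotating the three tensor factors gives an automorphism of $R$ which fixes $x_0,y_0$ and permutes the subscripts $1,2,3$ cyclically. We refer to it as {\sf rotation}; it gives the actions of $E_2,E_3,F_2,F_3$.

We now define the two derivations. For $0\leq i\leq 3$ and $1\leq l\leq 3$, set
$$
X=x_0x_1x_2x_3,\qquad u_i=x_iy_i,\qquad q=u_1+u_2+u_3-u_0,\qquad r_l=2u_l-q,
$$
and let
$$
Q=\sum_{l=1}^3\big(E_l(r_l)\,F_l-r_lH_l\big).
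$$
For an expression $f$, let $\int f$ denote the coefficient of $\eta_1\eta_2\eta_3$ when the $\eta_l$ are written on the right. Define
\begin{equation}\label{defD}
D\,\Phi(t_1,t_2,t_3)=\int\Phi(t_1,\eta_2,\eta_3)\,\Phi(\eta_1,t_2,\eta_3)\,\Phi(\eta_1,\eta_2,t_3)
\end{equation}
for $t_l\in\{\theta_l,2,\dots,N\}$. Up to sign, each variable occurs exactly once as a coefficient of these $\Phi(t_1,t_2,t_3)$, and the right-hand side is even. Thus \eqref{defD} defines a unique odd derivation of $R$. Setting $\theta_l=0$ shows that \eqref{defD} also holds for $t_l=1$. Both $Q$ and $D$ commute with rotation. The pattern of contractions in \eqref{defD} is that of the tetrahedral interaction in tensor models \cite{CT}.

\begin{prop}\label{preserve}
The derivations $Q$ and $D$ have weight $\omega$ and preserve $\HW$.
\end{prop}

\begin{proof}
Each $u_i$ has weight $\omega$, and $E_l$ and $F_l$ have opposite weights, so $Q$ has weight $\omega$. Applying \eqref{table} and its rotations to $r_1=u_0+u_1-u_2-u_3$ gives
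\begin{equation}\label{Er}
E_1(r_1)=2(x_0x_1-y_2y_3),\qquad E_2(r_1)=E_3(r_1)=0 .
\end{equation}
Hence $E_k(r_l)=0$ for $k\neq l$, and $E_kE_l(r_l)=0$ for all $k,l$. It follows that
$$
[E_k,Q]=E_k(r_k)H_k-E_k(r_k)H_k=0 .
$$
The remaining matrix units in the three copies of $\nn(V)$ are the maps $e_b\mapsto e_a$ with $a<b$ and $b\geq2$. They kill the principal variables, and their span is normalised by each $F_l$ and $H_l$. Therefore $Q$ preserves their common kernel, and so it preserves $\HW$.

In \eqref{defD} each $e(\eta_l)$ occurs twice. Extracting the coefficient of $\eta_l$ selects one $e_0$ and one $e_1$ from these two occurrences, so $D$ has weight $\omega$. Write $\Phi=\Phi(t_1,t_2,t_3)$ and let $f$ be the integrand in \eqref{defD}. By \eqref{translate},
$$
E_lD\Phi=\int\Big(\frac{\partial f}{\partial\theta_l}+\frac{\partial f}{\partial\eta_l}\Big)
=\frac{\partial}{\partial\theta_l}D\Phi=-D\frac{\partial\Phi}{\partial\theta_l}=-DE_l\Phi .
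$$
Thus $[E_l,D]=0$. For $a\geq 1$, consider the even matrix unit $e_{a+1}\mapsto e_a$ in the $l$th copy. If $t_l=a+1$ then it replaces $t_l$ by $a$ in both $\Phi$ and $f$, and otherwise it kills both. Hence it commutes with $D$. These matrix units and the $E_l$ generate the three copies of $\nn(V)$, and so $D$ preserves $\HW$.
\end{proof}

The {\sf $x$-degree} of a monomial is its total degree in $x_0,x_1,x_2,x_3$. For $0\neq f\in R$, let $\max(f)$ be the sum of the terms of $f$ of greatest $x$-degree. For a derivation $A$, let $A^{(k)}$ be its component which raises the $x$-degree by exactly $k$; this is again a derivation.

We shall also need a second grading, which we call the {\sf height}. The heights of the variables are as follows:
$$
\begin{array}{l|c}
\text{variables}&\text{height}\\ \hline
x_0,\ y_1,\ y_2,\ y_3&3\\
y_0,\ x_1,\ x_2,\ x_3&1\\
\text{those with exactly one index greater than $1$}&1\\
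\text{those with two or three indices greater than $1$}&0
\end{array}
$$
Thus $q$ has height $4$ and $X$ has height $6$. Let $K$ be the even derivation which multiplies each monomial by its height, and set
$$
\Delta=2\sum_{i=0}^3\frac{X}{x_i}\,\frac{\partial}{\partial y_i}.
$$
The odd derivation $\Delta$ raises height by $2$. Since $\Delta(u_i)=2X$ for each $i$, we have
\begin{equation}\label{Delta}
\Delta(q)=4X,\qquad \Delta(r_l)=0 .
\end{equation}
The next proposition contains the main calculation of the paper.

\begin{prop}\label{leading}
Let $L=[Q,D]$. Each of $Q^2$, $L$ and $D^2$ raises the $x$-degree by at most $4$. Moreover $(Q^2)^{(4)}=0$ and
$$
L^{(4)}=4XK+2q\Delta+T,
$$
where $T$ is a derivation which raises height by $8$.
\end{prop}

\begin{proof}
We first find the top two components of $Q$. We have $r_1+r_2+r_3=2u_0-q$, and so \eqref{table} and \eqref{Er} give
\begin{align*}
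Q(x_0)&=3qx_0-6y_1y_2y_3, & Q(y_0)&=qy_0,\\
Q(x_1)&=qx_1-2y_0y_2y_3, & Q(y_1)&=3qy_1 .
\end{align*}
The values on the other principal variables follow by rotation. Together with the definition of $Q$ on the secondary variables, this shows that $Q^{(k)}=0$ for $k>2$, and that for a variable $z$,
\begin{equation}\label{Qtop}
\begin{aligned}
Q^{(2)}(z)&=0, & Q^{(1)}(z)&=qK(z) &&\text{($z$ principal),}\\
Q^{(2)}(z)&=2x_0\textstyle\sum_l x_lF_l(z),\quad & Q^{(1)}(z)&=-\textstyle\sum_l r_lH_l(z) &&\text{($z$ secondary).}
\end{aligned}
\end{equation}

Next we find the top two components of $D$. For $t\in\{1,\dots,N\}$, write
$$
\Phi(t,\theta_2,\theta_3)=\phi_0+\theta_2\phi_2+\theta_3\phi_3+\theta_2\theta_3\phi_1,
$$
so that $\phi_0,\phi_1$ are odd and $\phi_2,\phi_3$ are even. Set
$$
\sigma=x_3\phi_2+x_2\phi_3,\qquad \tau=x_0\phi_0+x_1\phi_1 .
$$
Let $\equiv$ denote congruence modulo the ideal generated by $y_0,\dots,y_3$. The part of $\Phi(\eta_1,\theta_2,\eta_3)\Phi(\eta_1,\eta_2,\theta_3)$ which involves $\eta_1$ is congruent to
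$$
\eta_1\big((x_1+x_0\theta_2\theta_3)(x_2\eta_2-x_3\eta_3)-(x_1+x_0\eta_2\eta_3)(x_2\theta_2-x_3\theta_3)\big).
$$
Multiplying on the left by $\Phi(t,\eta_2,\eta_3)$ and applying \eqref{defD}, we obtain
$$
D\,\Phi(t,\theta_2,\theta_3)\equiv(x_1+x_0\theta_2\theta_3)\,\sigma-(x_2\theta_2-x_3\theta_3)\,\tau .
$$
Since $D$ anticommutes with multiplication by $\theta_2$ and $\theta_3$, this says that
\begin{equation}\label{Dphi}
D(\phi_0)\equiv x_1\sigma,\quad D(\phi_1)\equiv x_0\sigma,\quad
D(\phi_2)\equiv x_2\tau,\quad D(\phi_3)\equiv -x_3\tau .
\end{equation}
For $t=1$ we have $(\phi_0,\phi_1,\phi_2,\phi_3)=(y_0,y_1,x_2,x_3)$ and $\sigma=2x_2x_3$. By rotation, it follows that $D(y_i)\equiv 2X/x_i$ for all $i$.

Suppose that a variable $z$ has exactly $j$ indices greater than $1$. By \eqref{defD}, every term of $D(z)$ is a product of $j$ secondary and $3-j$ principal variables. For $j\geq2$, the $x$-degree therefore rises by at most $1$. For $j=1$ it rises by at most $2$, with equality precisely for the terms involving no $y_i$. For $j=0$ we use parity: every term of $D(x_i)$ has $x$-degree at most $2$, and every term of $D(y_i)$ has $x$-degree $3$ or $1$. We conclude that $D^{(k)}=0$ for $k>3$ and that $D^{(3)}=\Delta$. The derivation $D^{(2)}$ is given by the right-hand sides of \eqref{Dphi} and their rotations on the variables with $j=1$, and it kills all the other variables.

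We can now multiply out. Both $Q^{(2)}$ and $D^{(2)}$ kill the principal variables, and their values on the secondary variables involve no $y_i$. The derivation $\Delta$ kills every variable other than the $y_i$, and sends these to monomials in the $x_i$. Hence
$$
\Delta^2=[\Delta,D^{(2)}]=[\Delta,Q^{(2)}]=0,
$$
and so $Q^2$, $L$ and $D^2$ raise the $x$-degree by at most $4$. As the $F_l$ anticommute and square to zero, \eqref{Qtop} gives $(Q^2)^{(4)}=(Q^{(2)})^2=0$. It remains to evaluate
$$
L^{(4)}=[Q^{(1)},\Delta]+[Q^{(2)},D^{(2)}].
$$
By \eqref{Delta} and \eqref{Qtop}, the first bracket kills the secondary variables. On the subalgebra generated by the principal variables it equals
$$
[qK,\Delta]=\Delta(q)K+q(K\Delta-\Delta K)=4XK+2q\Delta .
$$
The second bracket kills every variable with $j\neq1$. For $j=1$ we may assume, by rotation, that we are dealing with $\phi_0,\dots,\phi_3$ for some $t\geq2$. These are killed by $F_1$, while $F_2$ and $F_3$ act on them just as they do on $y_0,y_1,x_2,x_3$. Thus $Q^{(2)}$ acts by
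$$
\phi_0\mapsto0,\quad \phi_1\mapsto2x_0(x_3\phi_2-x_2\phi_3),\quad
\phi_2\mapsto2x_0x_2\phi_0,\quad \phi_3\mapsto2x_0x_3\phi_0 .
$$
Combining this with \eqref{Dphi}, we find that $Q^{(2)}D^{(2)}+D^{(2)}Q^{(2)}$ acts by
\begin{align*}
\phi_0&\mapsto 4X\phi_0,\\
\phi_1&\mapsto 4x_0^2x_2x_3\phi_0+4x_0x_2x_3\tau=4X\phi_1+8x_0^2x_2x_3\phi_0,\\
\phi_2&\mapsto 2x_0x_1x_2(x_3\phi_2-x_2\phi_3)+2x_0x_1x_2\sigma=4X\phi_2,\\
\phi_3&\mapsto -2x_0x_1x_3(x_3\phi_2-x_2\phi_3)+2x_0x_1x_3\sigma=4X\phi_3 .
\end{align*}
Let $T$ be the derivation given by $\phi_1\mapsto8x_0^2x_2x_3\phi_0$ for each $t\geq2$, by the rotations of this rule, and by zero on all other variables. It raises height by $8$. The derivations $L^{(4)}$ and $4XK+2q\Delta+T$ agree on every variable, and so they are equal.
\end{proof}

\begin{cor}\label{injective}
The map $L^{(4)}$ is injective on the span of the monomials of positive $x$-degree.
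\end{cor}

\begin{proof}
Suppose that $f\neq0$ lies in this span and that $L^{(4)}(f)=0$. Let $f_k$ be the non-zero component of $f$ of least height $k$; then $k\geq1$. Taking the component of height $k+6$ in $L^{(4)}(f)$ gives
\begin{equation}\label{lowest}
4kXf_k+2q\Delta(f_k)=0 .
\end{equation}
By \eqref{Delta} and $q^2=0$, we have $(q\Delta)^2=4Xq\Delta$. Applying $q\Delta$ to \eqref{lowest} therefore gives $(4k+8)Xq\Delta(f_k)=0$. Multiplication by $X$ is injective, so $q\Delta(f_k)=0$. Now \eqref{lowest} forces $f_k=0$, a contradiction.
\end{proof}

We now have everything needed to prove the conjecture of Briand, Rattan and Rosas.

\begin{thm}\label{main}
Let $\la,\mu,\nu$ be partitions of $n\geq1$. For all but finitely many $\varepsilon\in\CC$, the map
$$
Q+\varepsilon D:\HW(\la,\mu,\nu)\longrightarrow
\HW\big(\la\oplus(1|1),\,\mu\oplus(1|1),\,\nu\oplus(1|1)\big)
$$
is injective. Consequently
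$$
g(\la,\mu,\nu)\leq g\big(\la\oplus(1|1),\,\mu\oplus(1|1),\,\nu\oplus(1|1)\big).
$$
\end{thm}

\begin{proof}
The map is well-defined by Proposition~\ref{preserve}. Let $P$ be the finite-dimensional space spanned by the monomials of degree $n$ and positive $x$-degree, and let $0\neq v\in\HW(\la,\mu,\nu)$.

We claim that $\max(v)\in P$. If not, then $\partial v/\partial x_0=0$. The derivations which kill $v$ are closed under taking brackets, and they include the matrix units $e_a\mapsto e_0$, for $a\geq1$, in all three copies of $\gl(V)$. Bracketing $\partial/\partial x_0$ with at most one of these from each copy produces, up to sign, the partial derivative with respect to any given variable $e_a\otimes e_b\otimes e_c$. Hence every partial derivative of $v$ vanishes. This is impossible because $n\geq1$, and the claim follows.

By Corollary~\ref{injective}, the map $L^{(4)}$ is injective on $P$. Considering a non-zero maximal minor, we see that $L^{(4)}+\varepsilon(D^2)^{(4)}$ is injective on $P$ for all but finitely many $\varepsilon$. Fix such an $\varepsilon\neq0$; this choice does not depend on $v$. By Proposition~\ref{leading}, the operator
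$$
(Q+\varepsilon D)^2=Q^2+\varepsilon L+\varepsilon^2D^2
$$
raises the $x$-degree by at most $4$. If $\max(v)$ has $x$-degree $k$, then the component of $(Q+\varepsilon D)^2(v)$ of $x$-degree $k+4$ is therefore
$$
\varepsilon\big(L^{(4)}+\varepsilon(D^2)^{(4)}\big)(\max(v))\neq0 .
$$
In particular $(Q+\varepsilon D)(v)\neq0$. The inequality now follows from \eqref{dimension}.
\end{proof}

Finally, we turn to arbitrary additions to the first rows and columns. We say that $(m;a,b,c)$, where $0\leq a,b,c\leq m$, is {\sf monotone} if the second inequality of Theorem A holds for all $n\geq 1$ and all $\la,\mu,\nu\vdash n$. A sum of monotone quadruples is again monotone. The reduction below to the single quadruple $(2;1,1,1)$ is due to Briand, Rattan and Rosas \cite{BRR}. The converse can also be read off from the known Kronecker products of hooks \cite{Rosas}. We give both arguments in full.

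\begin{cor}
The quadruple $(m;a,b,c)$ is monotone if and only if the four numbers
\begin{align*}
k_0&=m-\tfrac12(a+b+c), & k_1&=\tfrac12(b+c-a),\\
k_2&=\tfrac12(a+c-b), & k_3&=\tfrac12(a+b-c)
\end{align*}
are non-negative.
\end{cor}

\begin{proof}
Multiplication by $x_0\in\HW$ is injective, and so $(1;0,0,0)$ is monotone. By \eqref{conjugate}, so are $(1;0,1,1)$, $(1;1,0,1)$ and $(1;1,1,0)$. We have
$$
(m;a,b,c)=k_0(1;0,0,0)+k_1(1;0,1,1)+k_2(1;1,0,1)+k_3(1;1,1,0).
$$
Suppose that the $k_i$ are non-negative. If $a+b+c$ is even then they are integers, and we are done. If $a+b+c$ is odd then each $k_i-\frac12$ is a non-negative integer. Half the sum of the four quadruples above is $(2;1,1,1)$, which is monotone by Theorem~\ref{main}. Hence $(m;a,b,c)$ is monotone in this case also.

Conversely, suppose that $(m;a,b,c)$ is monotone. Taking $\la=\mu=\nu=(1)$ gives
$$
g\big((m+1-a,1^a),\,(m+1-b,1^b),\,(m+1-c,1^c)\big)>0 .
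$$
Let $M$ be the natural permutation module of $\mathfrak S_{m+1}$. Tensoring with $M$ amounts to restricting to $\mathfrak S_m$ and inducing back. By the branching rule, $S^{(m+1-k,1^k)}$ occurs in $M^{\otimes k}$ for $0\leq k\leq m$, and for every $k$ each constituent of $M^{\otimes k}$ has at most $k$ nodes below its first row. The displayed inequality shows that $S^{(m+1-a,1^a)}$ occurs in $M^{\otimes(b+c)}$, and so $a\leq b+c$. By symmetry, $k_1,k_2,k_3\geq0$. Conjugating the second and third hooks replaces $b$ and $c$ by $m-b$ and $m-c$. The same argument then gives $a\leq 2m-b-c$, that is, $k_0\geq0$.
\end{proof}

Both assertions of Theorem A have now been established.

\end{document}
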